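\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\estart}[2]{\mathbb{E}_{#2}\!\left[#1\right]}
\newcommand{\prstart}[2]{\mathbb{P}_{#2}\!\left(#1\right)}

\begin{document}
\title{\bf Universal lower bounds for cover times of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feige proved that a random walk on an undirected graph with $n$ vertices needs at least $(1-o(1))n\log n$ steps on average to visit every vertex. The directed cycle is covered in linear time. We show that the order $n\log n$ is restored as soon as every vertex has two out-neighbours, and that Feige's constant is restored when the minimum outdegree tends to infinity, however slowly. The digraph need not be Eulerian. More generally, among all $n$-state Markov chains that move at every step and have transition probabilities at most $\frac12+\epsilon$, the least expected cover time has order $n\min\{1/\epsilon,\log n\}$. We also determine, up to constants, the least expected time to visit $k$ distinct states, for every $k$.
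\newline
MSC 2010 \emph{subject classifications.} Primary 60J10; secondary 05C81.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much of the theory of random walks on graphs depends on reversibility? Boczkowski, Peres and Sousi~\cite{BPS} showed that the classical upper bounds on mixing, exploration and cover times remain valid on Eulerian digraphs. This paper concerns the other half of the theory of exploration, the universal \emph{lower} bounds. We prove that they hold on arbitrary digraphs, provided only that the walk has a choice at each step.

\begin{definition}
A digraph is \textbf{simple} if it has no loops and no parallel edges. It may contain both $(x,y)$ and $(y,x)$. The random walk on it follows a uniformly chosen outgoing edge at each step. For a Markov chain $X$ on $n$ states and $1\le k\le n$, the \textbf{exploration time} is
\[
T_k=\min\{t\ge0: |\{X_0,\ldots,X_t\}|=k\},
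\]
and the \textbf{cover time} is $\tcov=T_n$.
\end{definition}

Aldous~\cite{Aldous} showed that a reversible chain started from stationarity has expected cover time at least of order $n\log n$. For undirected graphs, Feige~\cite{Feige} obtained the sharp bound
\begin{equation}\label{eq:feige}
\estart{\tcov}{v}\ge (1-o(1))\,n\log n\quad\text{for every starting vertex }v.
\end{equation}
These bounds fail on the directed cycle. They still fail if we put a loop at each of its vertices, or if we give each vertex of a cycle two clockwise edges and one anticlockwise edge. All three examples have linear cover time. Our first result says that this requires a vertex of outdegree one, a loop or a parallel edge.

\begin{theorem}\label{thm:digraph}
There is a constant $c>0$ with the following property. On every strongly connected simple digraph with $n$ vertices and minimum outdegree at least $2$, for every vertex $v$ and every $k\le n$,
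\[
\estart{T_k}{v}\ge c\,n\log\frac{n}{n-k+1}.
\]
In particular, $\estart{\tcov}{v}\ge c\,n\log n$.
\end{theorem}

On the complete graph $\estart{T_k}{v}=\sum_{i=1}^{k-1}\frac{n-1}{n-i}\le 2n\log\frac{n}{n-k+1}$. So, up to a constant, no such digraph is explored faster than the complete graph, at any stage. Theorem~\ref{thm:digraph} complements the upper bounds of~\cite{BPS}, which are $O(k^3)$ for Eulerian digraphs, extending Barnes and Feige~\cite{BF}, and $O(k^2)$ for regular ones. For example, regular digraphs of degree at least $2$ have cover times between the orders $n\log n$ and $n^2$, just as regular undirected graphs do.

Our second result is the directed form of~\eqref{eq:feige}. We call a transition matrix $P$ \textbf{loopless} if $P(x,x)=0$ for all $x$, and we write $p(P)=\max_{x,y}P(x,y)$.

\begin{theorem}\label{thm:sharp}
For every $\gamma>0$ there is a $d$ such that every irreducible loopless chain on $n$ states with $p(P)\le 1/d$ satisfies, for every state $v$,
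\[
\estart{\tcov}{v}\ge(1-\gamma)\,n\log n .
\]
In particular, this holds on every strongly connected simple digraph of minimum outdegree at least~$d$.
\end{theorem}

\begin{remark}\label{rem:layers}
Unlike in~\eqref{eq:feige}, large degrees are needed for the constant $1$. Arrange $n/d$ layers of $d\ge2$ vertices in a cycle, and join every vertex to all vertices of the next layer. A lap takes $n/d$ steps, and the probability that some vertex is missed in $s$ laps is at most $n(1-1/d)^s$. For fixed $d$ the expected cover time is therefore at most $(a_d+o(1))n\log n$, where $a_d=\big(d\log\frac{d}{d-1}\big)^{-1}<1$.
\end{remark}

Theorem~\ref{thm:digraph} is the case $\epsilon=0$ of the next statement, which identifies $1/2$ as the threshold for the transition probabilities.

\begin{theorem}\label{thm:threshold}
There is a constant $c>0$ with the following property. Let $\epsilon\in[0,1/2]$, and let $P$ be an irreducible loopless chain on $n$ states with $p(P)\le\frac12+\epsilon$. Then for every state $v$ and every $k\le n$,
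\[
\estart{T_k}{v}\ge c\,n\min\left\{\frac1\epsilon,\ \log\frac{n}{n-k+1}\right\}.
\]
\end{theorem}

This is sharp up to the value of $c$ for all $n\ge3$, $k$ and $\epsilon$. The complete graph matches the second term. The walk on the cycle that moves clockwise with probability $\frac12+\epsilon$ and anticlockwise otherwise has $\estart{T_k}{v}\le n/(2\epsilon)$, which matches the first. Holding at states only delays exploration, so all three theorems remain true if arbitrary state-dependent laziness is added.

The bound on the cover time is not caused by rare long runs.

\begin{corollary}\label{cor:tail}
There is a constant $C$ such that, on every digraph as in Theorem~\ref{thm:digraph}, we have $\prstart{\tcov\le s\,n\log n}{v}\le Cs$ for all $v$ and all $s>0$.
\end{corollary}

The closest earlier result that we know without reversibility is due to Dubroff and Kahn~\cite[Theorem~1.2]{DK}. For each $C$ they find $\delta>0$ such that a chain with transition probabilities below $\delta$ covers its state space in $Cn$ steps with exponentially small probability. Their tail estimate is much stronger than Corollary~\ref{cor:tail}, but for a fixed outdegree it yields only a linear lower bound on the cover time. For random digraphs, Cooper and Frieze~\cite{CF} found the cover time asymptotically.

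For reversible chains one can argue as follows; see~\cite{Feige,KKLV,CFP}. Half of the states have stationary mass at most $2/n$, so the commute times between them are at least $n/2$. One passes to a large subset on which the hitting times are of order $n$ in \emph{both} directions, and applies the bound of Matthews~\cite{Matthews}. Kahn, Kim, Lov\'asz and Vu~\cite{KKLV} find such a subset as an independent set in the digraph of small hitting times. The obstacle is a long sequence of states with small forward hitting times, and they control it with the cycle identity of~\cite{CTW}, which requires reversibility. Lehec~\cite{Lehec} gives an account of this argument and notes that its conclusion fails on the directed cycle.

We start from the same dichotomy, but in our setting such sequences do occur. The main step is to show that a typical stretch of one of them must be accompanied by a state that the walk has a reasonable chance of missing. If there were none, the walk would move through the stretch along a linear order without skipping. Since it advances with probability at most $1/2$, it would have no forward drift, and it would return to its starting point too often. A version of Matthews' bound for very unequal hitting times then shows that collecting the missed states takes a long time.

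The bounds of Matthews type are in Section~\ref{sec:matthews}, and the main step is in Section~\ref{sec:miss}. Section~\ref{sec:explore} contains the proofs of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:tail}. Theorem~\ref{thm:sharp} needs an additional energy estimate and is proved in Section~\ref{sec:sharp}.

\textbf{Notation}. Throughout, $P$ is irreducible and loopless, its state space $V$ has $n$ elements, and $\pi$ is its stationary distribution. We use $\tau_S$ for the first time $t\ge0$ with $X_t\in S$, and $\tau_S^+$ for the first such time $t\ge1$. We put
\[
H(x,y)=\estart{\tau_y}{x},\qquad \kappa(x,y)=H(x,y)+H(y,x),\qquad \tcov(A)=\max_{w\in A}\tau_w .
\]
Logarithms are natural unless a base is shown.

\section{Bounds of Matthews type}\label{sec:matthews}

We first list the standard facts that we need. They hold without reversibility; see~\cite[Chapter~2]{AF}. By the strong Markov property, for every stopping time $\sigma$ of finite mean and every nonempty $S\subseteq V$,
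\begin{align}
H(x,w)&\le \estart{\sigma+H(X_\sigma,w)}{x},\label{eq:triangle}\\
H(x,w)&\ge \prstart{\tau_S\le\tau_w}{x}\,\min_{u\in S}H(u,w).\label{eq:maximal}
\end{align}
In particular $H$ satisfies the triangle inequality, and $\kappa$ is a metric.

The occupation identity states that if $X_0=X_\sigma=x$ almost surely, then the expected number of steps from $u$ to $y$ up to time $\sigma$ is $\pi(u)P(u,y)\estart{\sigma}{x}$. Also $\estart{\tau_x^+}{x}=1/\pi(x)$. Consequently, for $x\ne y$ and any starting state, the expected number of visits to $x$ before $\tau_y$ is at most $\pi(x)\kappa(x,y)$. Moreover,
\begin{equation}\label{eq:commute}
\kappa(x,y)\ge\frac1{\pi(x)}\qquad\text{and}\qquad \prstart{\tau_y<\tau_x^+}{x}\le\frac{\pi(y)}{\pi(x)} .
\end{equation}
Let $\sigma_j^B$ be the $j$-th positive time at which the chain is in the nonempty set $B$. Kac's formula, together with the stationarity of $\pi|_B$ for the chain watched on $B$, gives
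\begin{equation}\label{eq:kac}
\sum_{v\in B}\pi(v)\estart{\sigma_j^B}{v}=j .
\end{equation}
We will also use that a digraph with outdegrees at most $\Delta$ has a proper colouring with at most $2\Delta+1$ colours, since each of its subgraphs has a vertex of total degree at most $2\Delta$.

\begin{theorem}[{\cite{Matthews}, see \cite[Theorem~6.26]{AF}}]\label{thm:matthews}
For every $x\in V$ and $A\subseteq V$ with $|A|\ge2$,
\[
\estart{\tcov(A)}{x}\ge \log|A|\cdot\min_{u,w\in A,\ u\ne w}H(u,w).
\]
\end{theorem}

The next lemma allows the hitting times in one direction to be much smaller than those in the other. The loss is only logarithmic in their ratio.

\begin{lemma}\label{lem:ordered}
Let $A=\{w_1,\ldots,w_m\}$ and $\alpha,\beta>0$ satisfy
\[
H(w_i,w_j)\ge\alpha\quad\text{and}\quad H(w_j,w_i)\ge\beta\qquad\text{for all }i<j .
\]
If $M$ is an integer with $(M-1)\alpha\ge\beta$, then for every $x\in V$,
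\[
\estart{\tcov(A)}{x}\ge\frac\beta4\left\lfloor\frac{\log m}{\log (2M)}\right\rfloor .
\]
\end{lemma}

\begin{proof}[\bf Proof]
We first show that for every $B\subseteq A$ with $|B|=M$ and every $y\in V$,
\begin{equation}\label{eq:Mset}
\estart{\tcov(B)}{y}\ge\beta/2 .
\end{equation}
List $B$ as $b_1,\ldots,b_M$ in the given order, and let $q$ be the probability that the first visits to these states occur in this order. If they do not, then at some stopping time the chain is at a state $b_j$ while some $b_i$ with $i<j$ is unvisited. Hence $\estart{\tcov(B)}{y}\ge(1-q)\beta$.

Now let $D_i$ be the event that the first $i$ states of $B$ to be visited are $b_1,\ldots,b_i$, in this order. It is determined at time $\tau_{b_i}$ and has probability at least $q$. Therefore
\[
\estart{\tcov(B)}{y}\ge\sum_{i=1}^{M-1}\estart{(\tau_{b_{i+1}}-\tau_{b_i})\mathbf 1_{D_i}}{y}\ge(M-1)q\alpha\ge q\beta .
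\]
The two bounds give~\eqref{eq:Mset}.

Following Matthews, take a uniformly random listing of $A$, independent of the chain. Let $A_s$ consist of its first $(2M)^s$ entries, for $0\le s\le \log m/\log(2M)$. Given the trajectory and the set $A_{s+1}$, each of the last $M$ states of $A_{s+1}$ to be discovered lies in $A_s$ with probability $1/(2M)$. So with probability at least $1/2$, at least $M$ states of $A_{s+1}$ are unvisited at time $\tcov(A_s)$. Condition on the listing and apply~\eqref{eq:Mset} at that time. This gives $\estart{\tcov(A_{s+1})-\tcov(A_s)}{x}\ge\beta/4$, and we sum over $s$.
\end{proof}

Ordered sets arise whenever many well separated states can be reached quickly from one state.

\begin{lemma}\label{lem:order}
Suppose that $H(x,w)\le h$ for all $w\in W$, and write $u\preceq w$ when $H(u,w)\le2h$. Then any two states of $W$ are comparable under $\preceq$. If also $\kappa(u,w)>6h$ for all distinct $u,w\in W$, then $\preceq$ is a linear order on $W$.
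\end{lemma}

\begin{proof}[\bf Proof]
If $\prstart{\tau_u\le\tau_w}{x}\ge1/2$, then $H(u,w)\le 2h$ by~\eqref{eq:maximal}. This gives comparability. A failure of antisymmetry or transitivity would give a $\preceq$-cycle through two or three distinct states. Any two states on it would have commute time at most $6h$.
\end{proof}

Hitting times on digraphs can be exponentially large. We will control them by letting the chain return to its starting state $o$. For $\lambda\in(0,1)$ define the \textbf{restarted chain} by
\[
P_\lambda(o,\cdot)=P(o,\cdot),\qquad P_\lambda(x,\cdot)=(1-\lambda)P(x,\cdot)+\lambda\delta_o\quad\text{for }x\ne o .
\]
It is irreducible and loopless, and $p(P_\lambda)\le p(P)+\lambda$.

\begin{lemma}\label{lem:restart}
Let $T$ be the value of $\estart{T_k}{o}$ for $P$, and suppose that $\lambda T<1$. Then the chain $P_\lambda$ satisfies $\estart{T_k}{o}\le T/(1-\lambda T)$ and $H(x,o)\le1/\lambda$ for all $x$.
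\end{lemma}

\begin{proof}[\bf Proof]
The second bound is immediate. The restarts cut the trajectory into independent runs, each of which follows $P$ from $o$. Call a run successful if it visits $k$ distinct states before it is interrupted. By a union bound this has probability at least $1-\lambda T$. The time until a run succeeds or is interrupted has mean at most $T$. The first bound now follows from Wald's identity.
\end{proof}

\section{States that the walk can miss}\label{sec:miss}

Call a state \textbf{light} if its stationary mass is at most $2/n$, and let $L$ be the set of light states. Then $|L|\ge n/2$. By~\eqref{eq:commute}, two distinct states have commute time at least $n/2$ if either of them is light.

A small set of states in which the chain stays for a long time can imitate a loop. To keep away from such sets, we write $\sigma_j=\sigma_j^L$ and define
\[
b(v)=n\pi(v)\sum_{j\ge1}j^{-3}\,\estart{\sigma_j}{v}\qquad\text{for }v\in L .
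\]
This quantity is bounded for most light states, since~\eqref{eq:kac} gives
\begin{equation}\label{eq:sumb}
\sum_{v\in L}b(v)=n\sum_{j\ge1}j^{-2}\le 2n .
\end{equation}
For $K\ge1/2$ put $R(K)=\lceil3000K\rceil$.

The following lemma is the only place where the threshold $1/2$ enters. The set $I$ in its statement should be thought of as the states that come after $a$ and before $z$.

\begin{lemma}\label{lem:key}
Let $K\ge1/2$ and $R=R(K)$, and suppose that $p(P)\le\frac12+\frac1R$. Let $a\in V$ and $v,z\in L$ satisfy
\[
H(v,a)\ge Kn/2,\qquad \kappa(v,z)\le4Kn,\qquad b(v)\le R .
\]
Suppose that the set
\[
I=\{u:\ H(u,a)\ge Kn/4\ \text{ and }\ H(u,z)\le Kn/16\}
\]
contains distinct light states $v=y_0,y_1,\ldots,y_R=z$ with $H(y_i,y_j)\le H(y_j,y_i)$ for all $i<j$. Then some $w\in I$ has $H(a,w)\ge n/R^{27}$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $\delta=n/R^{27}$ and note that $R\ge1500$. Suppose for a contradiction that $H(a,u)\le\delta$ for all $u\in I$. Write $u\preceq w$ when $H(u,w)\le2\delta$. By Lemma~\ref{lem:order}, any two states of $I$ are comparable, and $\preceq$ is a linear order on $I\cap L$. In this order $y_0\prec\cdots\prec y_R$. By~\eqref{eq:commute},
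\begin{equation}\label{eq:back}
H(w,u)\ge n/4\qquad\text{if }u\preceq w,\ u\ne w,\text{ and }u\text{ or }w\text{ is light}.
\end{equation}
Let $\ell$ be the $R$-th state of $I\cap L$ after $v$, so that $\ell\preceq z$, and let
\[
J=\{u\in I:\ v\preceq u\preceq\ell\}.
\]
Then $|J\cap L|=R+1$. For $u\in J$ we have
\begin{equation}\label{eq:kappaJ}
\kappa(u,\ell)\le H(u,\ell)+H(\ell,z)+H(z,v)+H(v,u)\le 4Kn+6\delta\le5Kn .
\end{equation}
Hence each light state of $J$ is visited at most $10K$ times on average before $\tau_\ell$.

\emph{Step 1: the chain has a good chance of crossing $J$ without returning to $v$.}
Let $S=\{u:H(u,a)<Kn/4\}$ and $q=\prstart{\tau_\ell<\tau_S}{v}$. Apply~\eqref{eq:triangle} at time $\tau_\ell\wedge\tau_S$, whose mean is at most $2\delta$. Since $H(\ell,a)\le5Kn+H(v,a)$ by~\eqref{eq:kappaJ}, we get
\[
H(v,a)\le2\delta+q\big(5Kn+H(v,a)\big)+(1-q)Kn/4 .
\]
As $H(v,a)\ge Kn/2$, this implies $(1-q)Kn/4\le2\delta+5qKn$, and so $q\ge1/22$. Decomposing at the last visit to $v$ before $\tau_\ell$ gives
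\begin{equation}\label{eq:escape}
\prstart{\tau_\ell<\tau_v^+\wedge\tau_S}{v}\ge\frac{q}{10K}\ge\frac{13}{R}.
\end{equation}

Every state $u\notin J\cup S$ satisfies $H(u,\ell)\ge n/64$ or $H(u,v)\le2\delta$. Indeed, if $u\notin I$, then $H(u,\ell)\ge H(u,z)-2\delta\ge n/64$. If $u\in I$, then $u\preceq v$ or $\ell\preceq u$, and in the latter case~\eqref{eq:back} applies.

By~\eqref{eq:maximal}, the chain started at $v$ meets a state with $H(u,\ell)\ge n/64$ before $\ell$ with probability at most $128\delta/n$. By~\eqref{eq:maximal} and~\eqref{eq:back}, from a state with $H(u,v)\le2\delta$ it reaches $\ell$ before $v$ with probability at most $8\delta/n$. Subtracting these from~\eqref{eq:escape}, we find that the event
\[
E=\{\tau_\ell<\tau_v^+\wedge\tau_{V\setminus J}\}
\]
has $\prstart{E}{v}\ge12/R$.

\emph{Step 2: no state of $J$ has large stationary mass.}
The number of visits to $J\cap L$ up to time $\tau_\ell$ has mean at most $10KR+1\le R^2$. By Markov's inequality,
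\[
\prstart{E,\ \sigma_{R^3}<\tau_\ell}{v}\le1/R .
\]
Since $\pi(v)\ge1/\kappa(v,z)\ge1/(4Kn)$ and $b(v)\le R$, we have $\estart{\sigma_{R^3}}{v}\le4KR\cdot R^9\le R^{11}$. So $\sigma_{R^3}>R^{12}$ with probability at most $1/R$, and therefore
\begin{equation}\label{eq:fast}
\prstart{E,\ \tau_\ell\le R^{12}}{v}\ge10/R .
\end{equation}
Fix $u\in J\setminus\{\ell\}$. By~\eqref{eq:maximal} and~\eqref{eq:back}, $\prstart{\tau_\ell<\tau_u}{v}\le8\delta/n\le1/R$. Using~\eqref{eq:fast}, the strong Markov property at $\tau_u$, and~\eqref{eq:commute}, we obtain
\[
\frac9R\le\prstart{\tau_\ell\le R^{12}}{u}\le R^{12}\,\prstart{\tau_\ell<\tau_u^+}{u}\le\frac{2R^{12}}{n\pi(u)} .
\]
Thus $\pi(u)\le R^{13}/n$ for all $u\in J$.

\emph{Step 3: comparison with gambler's ruin.}
By Step 2, distinct states of $J$ have commute time at least $n/R^{13}>6\delta$. Lemma~\ref{lem:order} then shows that all of $J$ is linearly ordered, say
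\[
v=u_0\prec u_1\prec\cdots\prec u_N=\ell,\qquad N\ge R,
\]
and $H(u_j,u_i)\ge n/(2R^{13})$ for $j>i$. Call a step from $u_i$ to $u_j$ with $j\ge i+2$ a \emph{skip}. By~\eqref{eq:maximal} with $x=u_i$ and $w=u_{i+1}$, a step from $u_i$ is a skip with probability at most $4\delta R^{13}/n=4R^{-14}$. So a skip occurs in the first $R^{12}$ steps with probability at most $1/R$. Let $F$ be the event that the chain reaches $u_R$ before it skips, leaves $J$ or returns to $u_0$. By~\eqref{eq:fast},
\begin{equation}\label{eq:F}
\prstart{F}{v}\ge9/R .
\end{equation}

Put $\theta=\frac12+\frac1R$ and $r=(1-\theta)/\theta\ge1-4/R$. Let $g(0)=0$ and $g(i)=1+r+\cdots+r^{i-1}$. Then $g$ is increasing and $g(i)=\theta g(i+1)+(1-\theta)g(i-1)$. For $t\ge1$, let $Y_t=g(i)$ when $X_t=u_i$. We set $Y$ to $0$ permanently once the chain skips, leaves $J$ or returns to $u_0$, and we freeze $Y$ when it reaches $g(R)$.

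From $u_i$ with $1\le i<R$ the chain moves to $u_{i+1}$ with probability at most $\theta$. Since there are no loops, every other move takes $Y$ to a value at most $g(i-1)$. Hence $Y$ is a nonnegative supermartingale with $Y_1\le1$, and $\prstart{F}{v}\le1/g(R)$. But
\[
g(R)\ge\frac R4\left(1-(1-4/R)^R\right)\ge\frac R5 ,
\]
which contradicts~\eqref{eq:F}.
\end{proof}

We now apply Lemma~\ref{lem:key} at many places along a long ordered set. The states it produces satisfy the assumptions of Lemma~\ref{lem:ordered}.

\begin{proposition}\label{prop:chain}
There is a constant $C_0$ with the following property. Let $K_0\in\{\frac12,1,2,4,\ldots\}$ and $K_1\ge\max\{K_0,2\}$, and suppose that $p(P)\le\frac12+1/R(K_1)$. Let $x\in V$ and $W\subseteq L$ be such that, for all $w\in W$ and $u\in W\setminus\{w\}$,
\[
H(x,w)\le\frac{K_0n}{100},\qquad b(w)\le3000K_0,\qquad K_0n\le\kappa(u,w)\le K_1n .
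\]
Then there are $K\in[K_0,K_1]$ and $A\subseteq V$ with $|A|\ge|W|/(C_0K_1^3)-1$ such that, for every nonempty $B\subseteq A$ and every $y\in V$,
\begin{equation}\label{eq:chain}
\estart{\tcov(B)}{y}\ge\frac{Kn}{32}\left\lfloor\frac{\log|B|}{29\log R(K)}\right\rfloor .
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
Let $h=K_0n/100$, and order $W$ as $v_0\prec v_1\prec\cdots$ using Lemma~\ref{lem:order}. Put $D=R(K_1)$, $x_s=v_{sD}$ and $\kappa_s=\kappa(x_s,x_{s+1})$. Call an index $s$ \emph{useful} if $\kappa_{s-1}$ and $\kappa_s$ are defined and $\kappa_s\le2\kappa_{s-1}$.

All the $\kappa_s$ lie in $[n/2,K_1n]$. So any $Q=\lceil\log_2K_1\rceil+1$ consecutive indices in this range include a useful one. Assign to each useful $s$ the power of two $K\in[K_0,K_1]$ with $Kn\le\kappa_{s-1}<2Kn$. There are at most $Q+1$ possible values. Hence there is a set $\Sigma$ of useful indices with a common value of $K$, no two of them consecutive, such that
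\[
|\Sigma|\ge\frac{|W|}{2DQ(Q+1)}-1\ge\frac{|W|}{C_0K_1^3}-1 .
\]

Let $R=R(K)\le D$. For $s\in\Sigma$ we apply Lemma~\ref{lem:key} with $a=x_{s-1}$, $v=x_s$ and $z=x_{s+1}$. We have $\kappa(v,z)\le4Kn$, $b(v)\le R$ and $H(v,a)\ge Kn-2h\ge Kn/2$. Each of the $D+1$ states $y\in W$ with $v\preceq y\preceq z$ lies in $I$, because
\[
H(y,z)\le2h\le Kn/16\quad\text{and}\quad H(y,a)\ge H(v,a)-H(v,y)\ge Kn-4h\ge Kn/4 .
\]
So we can choose $y_0,\ldots,y_R$ among them. The lemma gives a state $w_s$ with
\[
H(w_s,x_{s-1})\ge\frac{Kn}{4},\qquad H(w_s,x_{s+1})\le\frac{Kn}{16},\qquad H(x_{s-1},w_s)\ge\frac{n}{R^{27}} .
\]

Let $s<t$ be in $\Sigma$. Then $x_{s+1}\preceq x_{t-1}$, so $H(w_s,x_{t-1})\le Kn/16+2h\le Kn/8$. The triangle inequality gives
\[
H(w_t,w_s)\ge H(w_t,x_{t-1})-H(w_s,x_{t-1})\ge Kn/8 .
\]
In particular $w_s\ne w_t$. By~\eqref{eq:maximal} we also have $\prstart{\tau_{w_t}\le\tau_{x_{t-1}}}{w_s}\le1/2$, and a second use of~\eqref{eq:maximal} gives
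\[
H(w_s,w_t)\ge\tfrac12H(x_{t-1},w_t)\ge n/(2R^{27}).
\]
Take $A=\{w_s:s\in\Sigma\}$. Lemma~\ref{lem:ordered} applies to each nonempty $B\subseteq A$ with $\alpha=n/(2R^{27})$, $\beta=Kn/8$ and $M=R^{28}$. Since $2M\le R^{29}$, this proves~\eqref{eq:chain}.
\end{proof}

\section{Exploration time}\label{sec:explore}

\begin{proof}[\bf Proof of Theorem~\ref{thm:threshold}]
Call the starting state $o$, and put
\[
\rho=\frac{n}{n-k+1},\qquad \Phi=\min\{1/\epsilon,\log\rho\},\qquad T=\estart{T_k}{o}.
\]
Suppose that $T<cn\Phi$. We derive a contradiction when $c$ is a small enough absolute constant. Since $T\ge k-1=n(1-1/\rho)$, we have $1-1/\rho<c\log\rho$. By decreasing $c$ we may therefore assume that $\rho$ exceeds any given constant. In particular $T\ge n/2$. Note also that $n\ge\rho$.

From now on we work with the restarted chain $P_\lambda$, where $\lambda=1/(2T)$. By Lemma~\ref{lem:restart},
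\[
\estart{T_k}{o}\le2T,\qquad \max_xH(x,o)\le2T,\qquad p(P_\lambda)\le\tfrac12+\epsilon+\tfrac1n .
\]
Let $m=\lceil\rho^{1/4}\rceil\ge2$, and call a state $w$ \emph{easy} if $\prstart{\tau_w>T_k}{o}\le1/m$. Exactly $n-k$ states are unvisited at time $T_k$, so at most $mn/\rho$ states are not easy. For easy $w$ we have
\[
H(o,w)\le2T+\tfrac12\big(2T+H(o,w)\big).
\]
Thus $H(o,w)\le6T$, and $H(x,w)\le8T$ for all $x$. It follows that every set $B$ of $m$ easy states satisfies
\begin{equation}\label{eq:easy}
\estart{\tcov(B)}{o}\le 2T+8T\sum_{w\in B}\prstart{\tau_w>T_k}{o}\le10T<10c\,n\log\rho .
\end{equation}
We will find a set that violates this bound.

Let $S$ be the set of easy light states with $b(w)\le8$. By~\eqref{eq:sumb},
\[
|S|\ge n/2-n/4-mn/\rho\ge n/5 .
\]
For distinct $x,w\in S$, draw an arrow from $x$ to $w$ if $H(x,w)\le n/200$. If some set $B$ of $m$ states of $S$ spans no arrow, then Theorem~\ref{thm:matthews} gives $\estart{\tcov(B)}{o}\ge(n/800)\log\rho$. This contradicts~\eqref{eq:easy} for small $c$. So there is no such set. By the colouring bound of Section~\ref{sec:matthews}, some $x\in S$ then sends arrows to a set $W\subseteq S$ with $|W|\ge n/(20m)$.

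We apply Proposition~\ref{prop:chain} to $W$ with $K_0=1/2$ and $K_1=16T/n$. The commute times within $W$ lie between $n/2$ and $16T$, as required. Also $8\le K_1\le16c\Phi$ and $(\epsilon+1/n)\Phi\le2$. For small $c$ this gives $\epsilon+1/n\le1/R(K_1)$ and $K_1\le\log\rho$. We obtain $K\in[1/2,\log\rho]$ and a set $A$ with
\[
|A|\ge\frac{n}{20C_0\,m(\log\rho)^3}-1\ge\frac{2mn}{\rho}\ge\frac{mn}{\rho}+m ,
\]
where we used that $\rho$ is large and $n\ge\rho$. So $A$ contains a set $B$ of $m$ easy states. Since $R(K)=O(\log\rho)$, the number inside the floor in~\eqref{eq:chain} is at least $1$. Hence
\[
\estart{\tcov(B)}{o}\ge\frac{K}{64\cdot29\log R(K)}\cdot n\log m\ge c_1\,n\log\rho .
\]
Here $c_1>0$ is absolute, because $K/\log R(K)$ is bounded away from zero for $K\ge1/2$. This contradicts~\eqref{eq:easy} when $c\le c_1/10$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:tail}]
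Let $t=\lfloor sn\log n\rfloor$ and $q=\prstart{\tcov\le t}{v}$. We may assume that $q>0$, so $t\ge n-1\ge2$. Restart the walk at $o=v$ with $\lambda=1/t$. Each run covers the digraph with probability at least $q(1-1/t)^t\ge q/4$. A run makes on average $t$ steps from states other than $o$. Every step from $o$ is followed by such a step, so the mean length of a run is at most $2t$. By Wald's identity, the restarted chain has expected cover time at most $8t/q$. Theorem~\ref{thm:threshold} with $\epsilon=1/t$ bounds the same quantity below by $cn\log n$. Hence $q\le8s/c$.
\end{proof}

\section{Large outdegrees}\label{sec:sharp}

To prove Theorem~\ref{thm:sharp} we look for nearly $n$ states, on a logarithmic scale, whose mutual hitting times are all at least about $n$. The first step is a bound on the energy of the truncated hitting time
\[
f_w(u)=\min\{H(u,w),\,n\}.
\]

\begin{lemma}\label{lem:energy}
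For every $w\in V$ we have $\sum_{u,y}\pi(u)P(u,y)\big(f_w(y)-f_w(u)\big)^2\le2n$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\psi(s)=\int_0^s(n-r)_+\,dr$. For all $s,t\ge0$,
\[
\psi(s)-\psi(t)+\psi'(s)(t-s)=\int_s^t(r\wedge n-s\wedge n)\,dr\ge\tfrac12(t\wedge n-s\wedge n)^2 .
\]
Put $s=H(u,w)$ and $t=H(y,w)$, and average with the weights $\pi(u)P(u,y)$. The terms $\psi(s)$ and $\psi(t)$ cancel by stationarity. Given $u$, the mean of $t-s$ is $-1$ if $u\ne w$, and it is $1/\pi(w)-1$ if $u=w$. Since $\psi'\ge0$ and $\psi'(0)=n$, the left-hand side averages to at most $n$.
\end{proof}

We deduce that, when the transition probabilities are small, a hitting time noticeably below $n$ comes with a very large hitting time in the opposite direction.

\begin{lemma}\label{lem:deep}
Let $\gamma\in(0,1/10)$, and suppose that $p=p(P)$ is small enough in terms of $\gamma$. Then there is a set $S\subseteq L$ with $|S|\ge\gamma n/4$ such that every $w\in S$ has $b(w)\le16/\gamma$ and, for all $x\ne w$,
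\[
H(x,w)\le(1-4\gamma)n\quad\Longrightarrow\quad\kappa(x,w)\ge\gamma p^{-1/4}n .
\]
\end{lemma}

\begin{proof}[\bf Proof]
The set $L_0=\{w:\pi(w)\le(1+\gamma)/n\}\subseteq L$ has at least $\gamma n/2$ elements. Let $j=\lceil1/\gamma\rceil$. We claim that every set $B\subseteq L_0$ of $j$ states contains $y,w$ with
\begin{equation}\label{eq:farpair}
H(y,w)\ge(1-2\gamma)n .
\end{equation}
Indeed, by~\eqref{eq:kac} some $w\in B$ has $\pi(w)\estart{\tau_B^+}{w}\le\gamma$. Since
\[
1/\pi(w)=\estart{\tau_w^+}{w}\le\estart{\tau_B^+}{w}+\max_{y\in B}H(y,w),
\]
the maximum is at least $(1-\gamma)n/(1+\gamma)\ge(1-2\gamma)n$.

Call a step from $u$ to $w$ \emph{short} if $w\in L_0$ and $H(u,w)\le(1-3\gamma)n$. Let $s(u)$ be the probability that a step from $u$ is short. If $s(u)>0$, sample $j$ independent steps from $u$, each conditioned to be short. By~\eqref{eq:farpair}, either two of their endpoints coincide, or two endpoints $y,w$ satisfy $f_w(y)-f_w(u)\ge\gamma n$. A union bound over ordered pairs of samples gives
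\[
s(u)^2\le j^2\left(\sum_wP(u,w)^2+\sum_{y,w}P(u,y)P(u,w)\frac{(f_w(y)-f_w(u))^2}{\gamma^2n^2}\right).
\]
Bound one factor $P(u,w)$ by $p$ in each sum, average over $u$ with respect to $\pi$, and apply Lemma~\ref{lem:energy} to each of the $n$ states $w$. This yields
\[
\sum_u\pi(u)s(u)^2\le j^2p\,(1+2/\gamma^2).
\]

For $w\in L_0$, let $\phi(w)$ be the sum of $\pi(u)P(u,w)$ over the short steps into $w$. By Cauchy--Schwarz, $\sum_w\phi(w)=\sum_u\pi(u)s(u)\le C_\gamma\sqrt p$, where $C_\gamma$ depends only on $\gamma$. So for small $p$, at most $\gamma n/8$ states have $\phi(w)>p^{1/4}/n$. By~\eqref{eq:sumb}, at most $\gamma n/8$ light states have $b(w)>16/\gamma$. Let $S$ consist of the remaining states of $L_0$.

Let $w\in S$ and $x\ne w$ with $H(x,w)\le(1-4\gamma)n$. By~\eqref{eq:maximal}, the chain started at $x$ meets $\{u:H(u,w)>(1-3\gamma)n\}$ before $w$ with probability at most $(1-4\gamma)/(1-3\gamma)\le1-\gamma$. So its first arrival at $w$ is by a short step with probability at least $\gamma$. The occupation identity, applied to a round trip from $x$ to $w$ and back, now gives $\kappa(x,w)\phi(w)\ge\gamma$.
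\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
Fix $\gamma\in(0,1/10)$ and a starting state $o$, and let $T=\estart{\tcov}{o}$. It suffices to show that $T\ge(1-8\gamma)n\log n$ when $p(P)$ is small enough in terms of $\gamma$. Then $n\ge1/p(P)$ is large as well. We may assume that $T\le n\log n$.

We work with the restarted chain $P_\lambda$, where $\lambda=\gamma/(n\log n)$. It has $p:=p(P_\lambda)\le2p(P)$. By Lemma~\ref{lem:restart} it satisfies
\begin{equation}\label{eq:restarted}
\estart{\tcov}{o}\le\frac{T}{1-\gamma}\le2n\log n ,
\end{equation}
and its hitting times are at most $(2+1/\gamma)n\log n$. So its commute times are at most $K_1n$, where $K_1=(\log n)^2$. Let $S$ be the set given by Lemma~\ref{lem:deep} for this chain.

Choose a power of two $K_*\ge16/\gamma$, depending only on $\gamma$, such that
\[
\frac{K}{64\cdot29\log R(K)}\cdot\frac\gamma2>2\qquad\text{for all }K\ge K_* .
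\]
We claim the following for every power of two $K_0\ge K_*$ and every $x\in V$.
\begin{equation}\label{eq:nochain}
\begin{gathered}
\text{If }W\subseteq S\text{ has }H(x,w)\le K_0n/100\text{ for all }w\in W,\\
\text{and }\kappa(u,w)\ge K_0n\text{ for all distinct }u,w\in W,\text{ then }|W|<n^\gamma .
\end{gathered}
\end{equation}
Otherwise Proposition~\ref{prop:chain} gives a set $A$ with $|A|\ge n^{\gamma/2}$, for which~\eqref{eq:chain} yields $\estart{\tcov(A)}{o}>2n\log n$. This contradicts~\eqref{eq:restarted}.

We next find a scale at which balls in the commute metric grow slowly. For $v\in S$ let
\[
B(v,r)=\{w\in S:\kappa(v,w)\le rn\}.
\]
Put $j=\lceil1/\gamma\rceil$ and $r_i=1024^iK_*$. For each $v\in S$ there is an $i\in\{0,\ldots,j-1\}$ with $|B(v,r_{i+1})|\le n^\gamma|B(v,r_i)|$, since otherwise $|B(v,r_j)|>n$. Sort the states by this $i$ and by the dyadic size of $B(v,r_i)$. We obtain a power of two $r\in[K_*,r_j]$, a number $s\ge1$, and a set $S'\subseteq S$ with $|S'|\ge|S|/(j(1+\log_2n))$, such that
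\begin{equation}\label{eq:balls}
|B(v,r)|\ge s\quad\text{and}\quad|B(v,1024r)|\le2sn^\gamma\qquad\text{for all }v\in S' .
\end{equation}

Take a maximal subset of $S'$ whose pairwise commute times exceed $2rn$, and call its elements \emph{centres}. Partition $S'$ into \emph{cells} by assigning each state to a nearest centre, which is within commute time $2rn$. Two states of the same cell have commute time at most $4rn$. This is less than $\gamma p^{-1/4}n$ for small $p$, since $r$ is bounded in terms of $\gamma$. So by Lemma~\ref{lem:deep},
\begin{equation}\label{eq:incell}
H(x,w)>(1-4\gamma)n\qquad\text{for distinct }x,w\text{ in the same cell}.
\end{equation}

Draw an arrow from a centre $v$ to another centre $v'$ if $H(x,w)\le n$ for some $x$ in the cell of $v$ and some $w$ in the cell of $v'$. In that case
\[
H(v,v')\le(4r+1)n\le512rn/100 .
\]
Fix $v$, and among the centres to which it sends arrows take a maximal set $W$ with pairwise commute times at least $512rn$. By~\eqref{eq:nochain} with $K_0=512r$, we have $|W|<n^\gamma$. Every centre $v'$ receiving an arrow from $v$ satisfies $B(v',r)\subseteq B(w,1024r)$ for some $w\in W$. The balls $B(v',r)$ around distinct centres are disjoint. So by~\eqref{eq:balls}, each $w\in W$ accounts for at most $2n^\gamma$ centres, and $v$ sends at most $2n^{2\gamma}$ arrows.

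We can therefore colour the cells with at most $4n^{2\gamma}+1$ colours so that no arrow joins two cells of the same colour. For some colour, the union $A$ of its cells has
\[
|A|\ge\frac{|S'|}{4n^{2\gamma}+1}\ge n^{1-3\gamma}.
\]
By~\eqref{eq:incell} and the definition of the arrows, $H(x,w)>(1-4\gamma)n$ for all distinct $x,w\in A$. Theorem~\ref{thm:matthews} and~\eqref{eq:restarted} now give
\[
T\ge(1-\gamma)(1-4\gamma)(1-3\gamma)\,n\log n\ge(1-8\gamma)\,n\log n .\qedhere
\]
\end{proof}

Our arguments give neither the best constant for a fixed outdegree nor an exponential tail bound.

\textbf{Question}\quad What is the best asymptotic constant in the bound $\estart{\tcov}{v}\ge cn\log n$ for simple digraphs of minimum outdegree $d$? It is positive for $d\ge2$ by Theorem~\ref{thm:digraph}, less than $1$ by Remark~\ref{rem:layers}, and tends to $1$ by Theorem~\ref{thm:sharp}.

\textbf{Question}\quad On simple digraphs of minimum outdegree $2$, is $\prstart{\tcov\le Cn}{v}$ exponentially small in $n$ for every fixed $C$, as it is on undirected graphs~\cite{BGM,DK}?

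\end{document}
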